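\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\title[Patches for the 2D Loglog-Euler type equation]{A short proof of global regularity for patch solutions of the 2D Loglog-Euler type equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tm}{\widetilde{m}}
\newcommand{\sH}{\mathsf{H}}

\begin{document}

\begin{abstract}
For the 2D Loglog-Euler type equation, a patch with $C^{n,\mu}$ boundary keeps a $C^{n,\mu-\varepsilon}$ boundary for all time. This is due to Elgindi for $n=1$ and to Tan, Xue and Xue for general $n$. We give a short, self-contained proof. We prescribe a shrinking scale in advance and show that, at this scale, the boundary remains a single nearly straight arc. This requires only size bounds for the far field and one elementary estimate for a singular integral on an interval. The argument treats every $n$ and any finite number of patches at once, and it improves the known growth bounds.
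\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We consider the active scalar equation
\begin{equation}\label{eq:main}
  \partial_t\omega+u\cdot\nabla\omega=0,\qquad
  u=\nabla^\perp(-\Delta)^{-1}m(\Lambda)\omega,\qquad
  \omega|_{t=0}=\omega_0
\end{equation}
on $\RR^2\times[0,\infty)$, where $\Lambda=(-\Delta)^{1/2}$. Fix an integer $n\ge1$ and write $\tm(s)=m(e^s)$. We assume the following about the symbol.
\begin{itemize}
\item[(A1)] $m\in C^{n+3}(0,\infty)$ is positive and nondecreasing, and $|m^{(k)}(r)|\le Cr^{-k}m(r)$ for $1\le k\le n+3$.
\item[(A2)] $\tm(s')/s'\le C\,\tm(s)/s$ whenever $1\le s\le s'$.
\item[(Osg)] The function
\[
  \sH(r)=\int_2^r\frac{\dd y}{y(\log y)m(y)}=\int_{\log2}^{\log r}\frac{\dd s}{s\,\tm(s)},\qquad r\ge2,
\]
tends to $+\infty$ as $r\to+\infty$.
\end{itemize}
Thus $\sH$ has an increasing inverse $\sH^{-1}:[0,\infty)\to[2,\infty)$. Examples are the Euler equation, $m\equiv1$, and the Loglog-Euler equation, $m(r)=\log^\beta(1+\log(1+r^2))$ with $0<\beta\le1$. Our assumptions follow from those of Tan, Xue and Xue \cite{TXX}; see Lemma~\ref{lem:hyp}.

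For the Euler equation, Yudovich \cite{Yud} constructed unique global solutions with bounded vorticity. These include vortex patches, whose boundaries were shown to stay regular by Chemin \cite{Chemin}. Other proofs were given by Bertozzi and Constantin \cite{BC}, Serfati \cite{Serfati}, Radu \cite{Radu} and Verdera \cite{Verdera}.

The Loglog-Euler equation was introduced by Chae, Constantin and Wu \cite{CCW}. Smooth solutions are global under (Osg) and mild further conditions \cite{DKSV,Elgindi}. When $m$ is unbounded, the velocity of a patch is no longer Lipschitz. Elgindi \cite{Elgindi} nevertheless proved, by Littlewood--Paley methods, that a $C^{1,\mu}$ patch stays $C^{1,\mu-\varepsilon}$. Tan, Xue and Xue \cite{TXX} reproved this in physical space and extended it to $C^{n,\mu}$ boundaries and to several patches. Both proofs estimate a transported level-set function. When (Osg) fails, patches in the half-plane can become singular in finite time \cite{MTXX}. A local Sobolev theory for general radial kernels is developed in \cite{Magana}.

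Our purpose is to give a simpler proof of the main theorem of \cite{TXX}. We begin with the Yudovich type theorem, which identifies the solution under study.

\begin{theorem}\label{thm:yud}
Assume \textup{(A1)}, \textup{(A2)} and \textup{(Osg)}, and let $\omega_0\in L^1\cap L^\infty(\RR^2)$. Then \eqref{eq:main} has exactly one weak solution in $L^\infty_{\mathrm{loc}}([0,\infty);L^1\cap L^\infty)$. The flow $\Phi_t$ of $u$ consists of area-preserving homeomorphisms, and $\omega(t)=\omega_0\circ\Phi_t^{-1}$.
\end{theorem}

Now let $D_1,\dots,D_N$ be bounded simply connected domains with disjoint closures and $C^{n,\mu}$ boundaries, and take
\begin{equation}\label{eq:data}
  \omega_0=\sum_{j=1}^Na_j\mathbf 1_{D_j},\qquad a_j\in\RR .
\end{equation}
Let $\TT$ be the disjoint union of $N$ copies of $\RR/2\pi\mathbb Z$. We write $|\xi-\eta|$ for the usual distance between points of one circle, and set $|\xi-\eta|=\pi$ for points of different circles. The arc-chord constant of a map $z:\TT\to\RR^2$ is
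\[
  \Gamma(z)=\sup_{\xi\ne\eta}\frac{|\xi-\eta|}{|z(\xi)-z(\eta)|}.
\]
Let $z_0\in C^{n,\mu}(\TT)$ be any injective map with nonvanishing derivative that traces $\partial D_j$ counterclockwise on the $j$-th circle. Then $\Gamma(z_0)<\infty$.

\begin{theorem}\label{thm:main}
Assume \textup{(A1)}, \textup{(A2)} and \textup{(Osg)}, and let $0<\varepsilon<\mu<1$. For the solution with data \eqref{eq:data}, the patches $\Phi_t(D_j)$ have disjoint closures and $C^{n,\mu-\varepsilon}$ boundaries for all $t\ge0$. The parametrization $z(t)=\Phi_t\circ z_0$ of these boundaries satisfies
\begin{equation}\label{eq:bound}
  \|z(t)\|_{C^{n,\mu-\varepsilon}}+\Gamma(z(t))\le\sH^{-1}\big(C(1+t)\big),
\end{equation}
where $C$ depends only on $m$, $n$, $\mu$, $\varepsilon$, $(a_1,\dots,a_N)$, $\|z_0\|_{C^{n,\mu}}$ and $\Gamma(z_0)$.
\end{theorem}

The idea of the proof is to choose the scale first. Let $f$ solve $\dot f=Af\tm(f)$ with a large constant $A$, and put $\lambda=e^{-f}$. We show that over every parameter interval of length $\lambda(t)$ the boundary is a nearly straight arc, traced at nearly constant speed, with no other part of the boundary nearby. Three observations make this property persist.
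\begin{itemize}
\item The vorticity away from the arc generates a field that is smooth at the scale of the arc and has gradient $O(f\tm(f))$. This uses no geometric information.
\item The vorticity near the arc contributes a one-dimensional integral over the arc alone. After rescaling, all norms of the arc are $O(1)$. Hence nonlinear terms need no bookkeeping, and all $n$ are treated alike.
\item The rescaled arc is therefore distorted at a rate $Cf\tm(f)$ with $C$ independent of $A$, while shrinking the scale flattens it at a rate comparable to $Af\tm(f)$. The growth of $m$ at still smaller scales is absorbed by using the H\"older exponent $\mu-\varepsilon+1/f(t)$.
\end{itemize}
Compared with \cite{TXX}, we need no level-set function, no geometric lemma, no formulas for iterated tangential derivatives of $u$, and no induction on $n$. A comparison with an explicit barrier replaces the nonlinear integral inequality that closes the estimates there.

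Several ingredients come from earlier work. Splitting the velocity at a scale where the boundary is flat goes back to \cite{BC}, where the scale is read off from the solution. A H\"older exponent that decreases in time is the device of Bahouri and Chemin \cite{BahCh}, also used in \cite{Elgindi,TXX}. Our unknown $\log\partial_\xi z$ combines the arc-length metric and the tangent angle, whose evolution was used by Kiselev and Luo \cite{KL}. Verdera \cite{Verdera} also follows the parametrized curve, but returns to an area commutator through Whitney's extension theorem. Lemma~\ref{lem:si} is a variant of the classical Plemelj--Privalov estimate, and the barrier argument is in the spirit of the modulus of continuity method \cite{KNV,DKSV}. Section~\ref{sec:yud} follows the comparison of flows in \cite[Section~2.3]{MP}, as does \cite{TXX}. The contribution here is the prescribed scale and the resulting reduction to one estimate on a flat arc.

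\begin{remark}[Comparison of the statements]
Theorem~\ref{thm:main} contains Theorems~1.2 and~1.3 of \cite{TXX}. The parametrization used there is one of ours after a linear change of the parameter. For one patch, the bound in \cite{TXX} is
\[
  \|z(t)\|_{C^{n,\mu-\varepsilon}}\le C\Big(\sH^{-1}\big(C(1+t)\log^{\beta+\epsilon}(e+t)\big)\Big)^{C\log^{\beta+\epsilon}(e+t)},
\]
where $\epsilon>0$ is arbitrary and $\beta\in[0,1]$ is determined by $m$. It follows from \eqref{eq:bound}, since the logarithmic factors are at least $1$ and $\sH^{-1}\ge2$. For several patches, the bound in \cite{TXX} carries a further exponential, which \eqref{eq:bound} avoids. In both proofs the constant depends on the nondegeneracy of the initial curve. In \cite{TXX} this dependence is not listed in Theorem~1.2, but it enters through the initial level-set function (see Theorem~4.7 there). Here it is recorded by $\Gamma(z_0)$.
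\end{remark}

Section~\ref{sec:pre} contains the bounds on $m$ and on the kernel. Theorem~\ref{thm:yud} is proved in Section~\ref{sec:yud}, together with the convergence of a smooth approximation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:reg}.

\medskip
\noindent\textbf{Notations.} We identify $\RR^2$ with $\mathbb C$ and write $v\wedge w=v_1w_2-v_2w_1$, $\Delta_h\phi=\phi(\cdot+h)-\phi$ and $\log_+=\max\{\log,0\}$. We use freely that $C^{n-1,\gamma}$ is an algebra. We also use that $\|F\circ p\|_{C^{n-1,\gamma}}\le C\|F\|_{C^n}$ when $p$ has bounded $C^{n-1,\gamma}$ norm and takes values in a convex set on which $F$ is $C^n$.

\section{Preliminaries}\label{sec:pre}

\subsection{Properties of the multiplier}

Besides (Osg), the main theorem of \cite{TXX} assumes two hypotheses, called (H1) and (H2a) there. They include the conditions of the next lemma.

\begin{lemma}\label{lem:hyp}
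Let $m\in C^{n+4}(0,\infty)$ satisfy $m>0$, $m'\ge0$ and $|m^{(k+1)}(r)|\le Cr^{-k}m'(r)$ for $1\le k\le n+3$. Suppose that $s\,\tm'(s)/\tm(s)$ has a finite limit $\beta_1$ as $s\to\infty$, and that \textup{(Osg)} holds. Then \textup{(A1)} and \textup{(A2)} hold.
\end{lemma}

\begin{proof}
Since $|m''|\le Cm'/r$, Gr\"onwall's inequality gives $m'(r)\le Cm'(y)$ for $y\in[r/2,r]$. Integrating in $y$ gives $rm'(r)\le Cm(r)$, and (A1) follows. If $\beta_1>0$, then $\tm(s)\ge cs^{\beta_1/2}$ for large $s$, contrary to (Osg). So $\beta_1=0$ and $\tm(s)/s$ is eventually decreasing, which gives (A2).
\end{proof}

For $r>0$ set
\[
  L(r)=\log(e+1/r),\qquad M(r)=\tm(L(r))=m(e+1/r),\qquad \nu(r)=rL(r)M(r).
\]
The functions $L$ and $M$ are nonincreasing, and $L(r\tau)\le L(r)+\log_+(1/\tau)$. Hence (A2) gives, for all $\tau>0$,
\begin{equation}\label{eq:M}
  M(r\tau)\le C\,\tm(F)\Big(1+\frac{\log_+(1/\tau)}{F}\Big)\qquad\text{if }F\ge1\text{ and }L(r)\le2F.
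\end{equation}
Taking $F=L(r)$, we obtain
\begin{equation}\label{eq:M2}
  M(r\tau)\le CM(r)\big(1+\log_+(1/\tau)\big).
\end{equation}
In particular $\nu(r\tau)\le C\nu(r)$ for $\tau\le1$, so $\nu$ is comparable to a continuous nondecreasing function. Also $\nu(r)\ge m(e)r$, and (Osg) says that $\int_0^1\mathrm dr/\nu(r)=\infty$.

\subsection{Properties of the kernel}

Let $\psi$ be a smooth radial function supported in $\frac12\le|\zeta|\le2$, with $\sum_{j\in\mathbb Z}\psi(2^{-j}\zeta)=1$ for $\zeta\ne0$. Define
\[
  \widehat{K_j}(\zeta)=i\zeta^\perp|\zeta|^{-2}m(|\zeta|)\psi(2^{-j}\zeta),\qquad
  K^J=\sum_{j\le J}K_j,\quad J\in\mathbb N\cup\{\infty\}.
\]
These kernels are odd and divergence free, and the velocity in \eqref{eq:main} is $u=K^\infty*\omega$. For $J<\infty$ the function $\widehat{K^J}$ is integrable with compact support, so $K^J$ and all its derivatives are bounded.

\begin{lemma}\label{lem:K}
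We have $\|K^J-K^\infty\|_{L^1}\to0$ as $J\to\infty$. Moreover, uniformly in $J\le\infty$,
\begin{equation}\label{eq:K}
  |\nabla^lK^J(x)|\le CM(|x|)\,|x|^{-l-1},\qquad 0\le l\le n+1.
\end{equation}
\end{lemma}

\begin{proof}
Put $y_j=2^j|x|$. By (A1) and $n+3$ integrations by parts,
\[
  |\nabla^lK_j(x)|\le C\,2^{j(l+1)}m(2^{j+1})(1+y_j)^{-n-3}.
\]
By \eqref{eq:M2}, $m(2^{j+1})\le M(2^{-j-1})\le CM(|x|)(1+\log_+y_j)$. Since $1\le l+1\le n+2$, the sum $\sum_jy_j^{l+1}(1+\log_+y_j)(1+y_j)^{-n-3}$ is bounded independently of $x$. This proves \eqref{eq:K}. Finally, $\|K_j\|_{L^1}\le C2^{-j}m(2^{j+1})\le C2^{-j}(1+j)$ for $j\ge0$.
\end{proof}

\section{The Yudovich type theorem}\label{sec:yud}

In this section constants depend only on $m$ and $\|\omega_0\|_{L^1\cap L^\infty}$. If $X:\RR^2\to\RR^2$ preserves area, then splitting the integral at $|X|=1$ gives
\begin{equation}\label{eq:log}
  \int_{|X|\ge r}|X(y)|^{-2}|\omega_0(y)|\dd y\le CL(r).
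\end{equation}

\begin{lemma}\label{lem:osg}
Let $X,Y:\RR^2\to\RR^2$ preserve area, with $\|X-Y\|_{L^\infty}\le d$ and $d>0$. Then, for all $J\le\infty$,
\[
  \int|K^J(X)|\,|\omega_0|\dd y\le C,\qquad\int|K^J(X)-K^J(Y)|\,|\omega_0|\dd y\le C\nu(d).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:K} and \eqref{eq:M2}, $\int_{|x|\le r}|K^J|\le CrM(r)$. Since $K^J$ is uniformly bounded for $|x|\ge1$, the first estimate follows. On the set $\{|X|\le2d\}$ we have $|Y|\le3d$, so this set contributes at most $CdM(d)$ to the second integral. Elsewhere $|K^J(X)-K^J(Y)|\le CdM(d)|X|^{-2}$, and \eqref{eq:log} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:yud}]
For $J\le\infty$ we look for area-preserving maps $\Phi^J_t$ with $\Phi_0^J=\mathrm{Id}$ and
\begin{equation}\label{eq:flow}
  \partial_t\Phi_t^J(x)=u^J(\Phi^J_t(x),t),\qquad u^J(x,t)=\int K^J\big(x-\Phi_t^J(y)\big)\omega_0(y)\dd y .
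\end{equation}
Lemma~\ref{lem:osg} shows that any such solution satisfies
\begin{equation}\label{eq:u}
  |u^J|\le C,\qquad|u^J(x,t)-u^J(x',t)|\le C\nu(|x-x'|).
\end{equation}
For $J<\infty$, equation \eqref{eq:flow} is a globally Lipschitz ODE in $\mathrm{Id}+C_b(\RR^2;\RR^2)$, so it has a global solution. The field $u^J$ is smooth in $x$ and divergence free, so $\Phi^J_t$ is indeed a smooth area-preserving diffeomorphism.

Consider two solutions, with indices $J,J'\le\infty$. Take any positive $\delta\ge\|K^J-K^{J'}\|_{L^1}$, and put $d(t)=\delta+\|\Phi_t^J-\Phi_t^{J'}\|_{L^\infty}$. Apply Lemma~\ref{lem:osg} to $X=\Phi^J_t(x)-\Phi_t^J(\cdot)$ and $Y=\Phi^{J'}_t(x)-\Phi_t^{J'}(\cdot)$. This gives $\dot d\le C\nu(2d)+C\delta\le C\nu(d)$ almost everywhere, so
\[
  \int_\delta^{d(t)}\frac{\dd r}{\nu(r)}\le Ct.
\]
Hence $d(t)\to0$ as $\delta\to0$, locally uniformly in $t$. This proves uniqueness for \eqref{eq:flow}. By Lemma~\ref{lem:K}, it also shows that there is a map $\Phi$ with
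\begin{equation}\label{eq:conv}
  \Phi^J\to\Phi\quad\text{uniformly on }\RR^2\times[0,T],\text{ for every }T.
\end{equation}
The limit preserves area, and it solves \eqref{eq:flow} with $J=\infty$ by Lemma~\ref{lem:osg}. By \eqref{eq:u} and Osgood's uniqueness theorem for ODEs, each $\Phi_t$ is a homeomorphism. A change of variables shows that $\omega_0\circ\Phi_t^{-1}$ is a weak solution.

Conversely, the velocity of any weak solution satisfies \eqref{eq:u} on bounded time intervals, by Lemma~\ref{lem:osg}. We use the following theorem of Ambrosio and Bernard \cite[Theorem~1]{AB}. If $u$ is bounded and has an Osgood modulus of continuity in $x$, uniformly in $t$, then every solution of $\partial_t\omega+\operatorname{div}(u\omega)=0$ that is bounded in the space of finite signed measures is the push-forward of its initial value by the flow of $u$. In our case this flow preserves area, since it is a uniform limit of flows of mollified divergence-free fields. It therefore solves \eqref{eq:flow} with $J=\infty$ and equals $\Phi$.
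\end{proof}

\section{\texorpdfstring{Global regularity of $C^{n,\mu}$ patches}{Global regularity of C(n,mu) patches}}\label{sec:reg}

\subsection{Formulation at a prescribed scale}

Let $\omega_0$ be as in \eqref{eq:data}. Until the last step we fix $J<\infty$ and drop it from the notation. Thus $K=K^J$, $u=u^J$, $\omega=\omega_0\circ(\Phi_t^J)^{-1}$ and $z=\Phi_t^J\circ z_0$. Since the flow is smooth in $x$, the curve $z(t)$ is embedded, $z'=\partial_\xi z$ never vanishes, and $\|z(t)\|_{C^{n,\mu}}$ is locally bounded in $t$. Also, $t\mapsto z(t)$ is $C^1$ with values in $C^n(\TT)$. We seek bounds that do not depend on $J$.

Lift each circle to $\RR$ and choose a continuous branch of the complex logarithm
\[
  g=\log z'.
\]
The function $\operatorname{Re}g=\log|z'|$ and the increments $\Delta_hg$ are periodic in $\xi$. Since $\partial_tz=u(z,t)$,
\begin{equation}\label{eq:g}
  \partial_tg=S:=\frac{(z'\cdot\nabla u)(z,t)}{z'},
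\end{equation}
where the quotient is taken in $\mathbb C$. For any smooth odd kernel $\mathcal K$, the divergence theorem gives
\begin{equation}\label{eq:contour}
  z'(\xi)\cdot\nabla(\mathcal K*\omega)(z(\xi))=\int_{\TT}a(\eta)\,\mathcal K\big(z(\eta)-z(\xi)\big)\,\big(z'(\xi)\wedge z'(\eta)\big)\dd\eta,
\end{equation}
where $a=a_j$ on the $j$-th circle.

Let $A\ge1$ and $f_0\ge2/\varepsilon$ be constants to be chosen. Define $f(t)$, the scale $\lambda(t)$ and the exponent $\gamma(t)$ by
\begin{equation}\label{eq:f}
  \dot f=Af\tm(f),\quad f(0)=f_0,\qquad\lambda=e^{-f},\qquad\gamma=\mu-\varepsilon+\frac1f .
\end{equation}
The ODE is equivalent to $\sH(e^{f(t)})=\sH(e^{f_0})+At$, so $f$ is global by (Osg). Note that $f\ge2$ and $\mu-\varepsilon<\gamma\le\mu-\varepsilon/2$. Until $A$ and $f_0$ are fixed, constants $C$ depend only on the quantities listed in Theorem~\ref{thm:main}. In particular, \emph{they do not depend on $A$, $f_0$, $J$ or $t$}.

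We control the speed, the flatness and the separation of the curve through
\begin{align*}
  E_1(t)&=\frac2f\,\sup_\xi|\operatorname{Re}g(\xi)|,\\
  E_2(t)&=10\max_{0\le k\le n-1}\ \sup_{\xi,\ 0<h\le\lambda}\frac{|\Delta_h\partial_\xi^kg(\xi)|}{b_{k,h}},
     \qquad\text{where } b_{k,h}(t)=\lambda^{-k}\Big(\frac h\lambda\Big)^{\gamma},\\
  E_3(t)&=\sup_{\xi\ne\eta}q_{\xi,\eta},
     \qquad\text{where } q_{\xi,\eta}(t)=\frac{|z'(\xi)|\min\{\lambda,|\xi-\eta|\}}{4|z(\xi)-z(\eta)|}.
\end{align*}
Set $E=\max\{E_1,E_2,E_3\}$. The quotient in $E_2$, viewed as a function of $(\xi,h/\lambda,t)$, extends continuously by $0$ to $h=0$, because $\gamma\le\mu-\varepsilon/2$. The quotient $q_{\xi,\eta}$ extends continuously by $1/4$ to $\xi=\eta$. So each $E_i$ is the maximum of a jointly continuous function over a fixed compact set, and $E$ is continuous in $t$.

For $\xi_0\in\TT$, define the rescaled arc
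\begin{equation}\label{eq:Z}
  Z(\sigma)=\frac{z(\xi_0+\lambda\sigma)-z(\xi_0)}{\rho},\qquad\rho=\lambda|z'(\xi_0)|.
\end{equation}

\begin{lemma}\label{lem:flat}
Suppose that $E_2(t)\le1$. Then $|Z'(0)|=1$, and on $[-1,2]$,
\begin{equation}\label{eq:flat}
  |Z'-Z'(0)|\le\tfrac14,\qquad\|Z'\|_{C^{n-1,\gamma}}\le C.
\end{equation}
In particular, $q_{\xi,\eta}(t)\le1/3$ whenever $|\xi-\eta|\le\lambda$.
\end{lemma}

\begin{proof}
We have $Z'=Z'(0)e^G$ with $G(\sigma)=g(\xi_0+\lambda\sigma)-g(\xi_0)$. By assumption, $|\Delta_hG^{(k)}|\le h^\gamma/10$ for $0<h\le1$ and $0\le k\le n-1$. Hence $|G|\le1/5$ on $[-1,2]$. For $1\le k\le n-1$, the identity $G^{(k)}=\Delta_1G^{(k-1)}-\int_0^1\Delta_hG^{(k)}\dd h$ gives $|G^{(k)}|\le1/5$ as well. Since $e^{1/5}-1<1/4$, we obtain \eqref{eq:flat}. It implies $|Z(\sigma)|\ge\frac34|\sigma|$ for $|\sigma|\le1$, which is the last claim.
\end{proof}

Finally, put $\ell(\tau)=1+f^{-1}\log_+(1/\tau)$. This function is nonincreasing, $\ell(1)=1$, and $\ell(h\tau)\le\ell(h)(1+\log_+(1/\tau))$. Therefore
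\begin{equation}\label{eq:ell}
  \int_0^h\ell(s)s^{\gamma-1}\dd s\le C\ell(h)h^\gamma,\qquad0<h\le1.
\end{equation}

\subsection{A singular integral on an interval}

\begin{lemma}\label{lem:si}
Let $\|v\|_{C^{n-1,\gamma}([-1,2])}\le1$. Let $Q(\sigma,s)$ be a matrix-valued function of $\sigma\in[0,1]$ and $0<|s|\le1$ such that
\begin{equation}\label{eq:Q}
  \|Q(\cdot,s)\|_{C^{n-1,\gamma}([0,1])}+|s|\,|\partial_sQ(0,s)|+\frac{|Q(0,s)+Q(0,-s)|}{|s|^{\gamma}}\le\frac{\ell(|s|)}{|s|}.
\end{equation}
Then $I(\sigma)=\int_{-1}^1Q(\sigma,s)\,\Delta_sv(\sigma)\dd s$ satisfies
\[
  \|I\|_{C^{n-1}([0,1])}\le C,\qquad|I^{(n-1)}(h)-I^{(n-1)}(0)|\le C\ell(h)h^\gamma\quad\text{for }0<h\le1.
\]
\end{lemma}

\begin{proof}
The first bound follows from $\|\Delta_sv\|_{C^{n-1}([0,1])}\le C|s|^\gamma$ and \eqref{eq:ell}. For the second, expand $I^{(n-1)}$ by the Leibniz rule. If $i\le n-2$, then $\|\Delta_sv^{(i)}\|_{C^\gamma([0,1])}\le C|s|$. So every term in which fewer than $n-1$ derivatives fall on $v$ has $C^\gamma$ norm at most $C\int_0^1\ell\le C$.

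The remaining term is $\int Q(\sigma,s)\Delta_sw(\sigma)\dd s$ with $w=v^{(n-1)}$. Its increment from $\sigma=0$ to $\sigma=h$ equals
\begin{align*}
  &\int_{|s|\le1}\big(Q(h,s)-Q(0,s)\big)\Delta_sw(h)\dd s
  +\int_{|s|\le h}Q(0,s)\big(\Delta_sw(h)-\Delta_sw(0)\big)\dd s\\
  &\qquad-\int_{h<|s|\le1}Q(0,s)\,\Delta_hw(0)\dd s
  +\int_{h<|s|\le1}Q(0,s)\,\Delta_hw(s)\dd s.
\end{align*}
By \eqref{eq:Q} and \eqref{eq:ell}, the first integral is $O(h^\gamma)$ and the second is $O(\ell(h)h^\gamma)$. The third is $O(h^\gamma)$, as we see by pairing $s$ with $-s$. In the fourth, write $\Delta_hw=W'$, where
\[
  W(s)=\int_s^{s+h}\big(w(\tau)-w(0)\big)\dd\tau,\qquad|W(s)|\le Ch|s|^\gamma\quad\text{for }h\le|s|\le1.
\]
Integration by parts bounds this integral by
\[
  C\ell(h)h^\gamma+Ch+C\ell(h)\,h\int_h^1s^{\gamma-2}\dd s\le C\ell(h)h^\gamma .
\]
The constants are uniform because $\gamma\in[\mu-\varepsilon,\mu]\subset(0,1)$.
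\end{proof}

\subsection{\texorpdfstring{The bound of $S$}{The bound of S}}

\begin{proposition}\label{prop:S}
There is a constant $C_*$, independent of $A$, $f_0$, $J$ and $t$, with the following property. If $E(t)\le1$, then for $0\le k\le n-1$ and $0<h\le\lambda$,
\begin{equation}\label{eq:S}
  |S|\le C_*f\tm(f),\qquad
  |\Delta_h\partial_\xi^kS|\le C_*\,\tm(f)\Big(f+\frac{\log(\lambda/h)}f\Big)\,b_{k,h}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\xi_0$, and let $Z$ and $\rho$ be as in \eqref{eq:Z}. Since $E_1\le1$, we have $\rho\ge e^{-3f/2}$. As $f\ge2$, this and \eqref{eq:M} give
\begin{equation}\label{eq:rho}
  L(\rho)\le2f,\qquad M(\rho\tau)\le C\tm(f)\,\ell(\tau)\quad\text{for all }\tau>0.
\end{equation}
Fix a smooth even function $\chi$ with $\chi=1$ for $|x|\le\frac1{16}$ and $\chi=0$ for $|x|\ge\frac18$. Write $K=K_{\rm near}+K_{\rm far}$, where $K_{\rm near}(x)=K(x)\chi(x/\rho)$. By \eqref{eq:g}, this splits
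\[
  S(\xi_0+\lambda\sigma)=S_{\rm near}(\sigma)+S_{\rm far}(\sigma),\qquad\sigma\in[0,1].
\]

\smallskip
\noindent\emph{The far field.} Let $U(x)=\nabla(K_{\rm far}*\omega)(z(\xi_0)+\rho x)$. For $0\le l\le n$, \eqref{eq:K} gives
\[
  \rho^l\,|\nabla^{l+1}K_{\rm far}(x)|\le CM(\rho/16)\,|x|^{-2}\,\mathbf 1_{\{|x|\ge\rho/16\}}.
\]
By \eqref{eq:log} and \eqref{eq:rho}, it follows that $\|U\|_{C^n(\RR^2)}\le CM(\rho/16)L(\rho/16)\le Cf\tm(f)$. Since $S_{\rm far}=(U(Z)Z')/Z'$, we deduce from \eqref{eq:flat} that
\begin{equation}\label{eq:far}
  \|S_{\rm far}\|_{C^{n-1,\gamma}([0,1])}\le Cf\tm(f).
\end{equation}

\smallskip
\noindent\emph{The near field.} Let $\xi=\xi_0+\lambda\sigma$. If $|\eta-\xi|\ge\lambda$, then $E_3\le1$ and \eqref{eq:flat} give
\[
  |z(\eta)-z(\xi)|\ge\tfrac14\lambda|z'(\xi)|\ge\tfrac3{16}\rho>\tfrac18\rho .
\]
So when $\mathcal K=K_{\rm near}$ in \eqref{eq:contour}, only the points $\eta=\xi+\lambda s$ with $|s|\le1$ contribute. Using $Z'\wedge Z'=0$, we get
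\[
  S_{\rm near}(\sigma)=\int_{-1}^1Q(\sigma,s)\,\Delta_sZ'(\sigma)\dd s,\qquad
  Q(\sigma,s)v=\frac{a(\xi_0)}{Z'(\sigma)}\,\kappa\big(\Delta_sZ(\sigma)\big)\,\big(Z'(\sigma)\wedge v\big),
\]
where $\kappa(x)=\rho K(\rho x)\chi(x)$. The kernel $\kappa$ is odd. By \eqref{eq:K} and \eqref{eq:rho},
\[
  |\nabla^l\kappa(x)|\le C\tm(f)\,\ell(|x|)\,|x|^{-l-1},\qquad0\le l\le n.
\]

We claim that $Q/(C\tm(f))$ satisfies \eqref{eq:Q}. The factors $1/Z'(\sigma)$ and $Z'(\sigma)$ do not depend on $s$ and are bounded in $C^{n-1,\gamma}$, so it suffices to consider $\kappa(\Delta_sZ(\sigma))$. Write
\[
  \Delta_sZ(\sigma)=s\,p(\sigma,s),\qquad p(\sigma,s)=\int_0^1Z'(\sigma+\tau s)\dd\tau .
\]
By \eqref{eq:flat}, the function $p(\cdot,s)$ is bounded in $C^{n-1,\gamma}([0,1])$ and takes values in the closed disc of radius $\frac14$ about the unit vector $Z'(0)$. On this disc, the map $x\mapsto\kappa(sx)$ has $C^n$ norm at most $C\tm(f)\ell(|s|)/|s|$. This bounds the first term in \eqref{eq:Q}. The second is bounded because
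\[
  \big|\partial_s\kappa(\Delta_sZ(0))\big|\le|\nabla\kappa(sp(0,s))|\,|Z'(s)|\le C\tm(f)\ell(|s|)/s^2.
\]
For the third, oddness gives
\[
  \kappa(\Delta_sZ(0))+\kappa(\Delta_{-s}Z(0))=\kappa(sp(0,s))-\kappa(sp(0,-s)),
\]
and $|p(0,s)-p(0,-s)|\le C|s|^\gamma$. This proves the claim. Lemma~\ref{lem:si} now yields, for $0<\sigma\le1$,
\begin{equation}\label{eq:near}
  \|S_{\rm near}\|_{C^{n-1}([0,1])}\le C\tm(f),\qquad
  \big|S_{\rm near}^{(n-1)}(\sigma)-S_{\rm near}^{(n-1)}(0)\big|\le C\tm(f)\,\ell(\sigma)\sigma^\gamma .
\end{equation}

Add \eqref{eq:far} and \eqref{eq:near}, and take $\sigma=h/\lambda$. For $k\le n-2$, use the mean value theorem on $S_{\rm near}^{(k)}$. Since $\partial_\sigma=\lambda\partial_\xi$ and $\ell(h/\lambda)=1+f^{-1}\log(\lambda/h)$, this gives \eqref{eq:S} at the arbitrary point $\xi_0$.
\end{proof}

\subsection{Closing the estimates}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
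\emph{Step 1: choice of $f_0$.} At $t=0$ we have $|\operatorname{Re}g|\le C$, and $|\Delta_h\partial_\xi^kg|\le Ch^\mu$ for $h\le1$. Hence $E_1(0)\le C/f_0$ and $E_2(0)\le Ce^{-\mu f_0}$. Choose $h_0\in(0,1)$, depending only on $\mu$, $\|z_0\|_{C^{1,\mu}}$ and $\Gamma(z_0)$, so that
\[
  |z_0(\xi)-z_0(\eta)|\ge\tfrac12|z_0'(\xi)|\,|\xi-\eta|\qquad\text{for }|\xi-\eta|\le h_0.
\]
For these pairs $q_{\xi,\eta}(0)\le1/2$, and for all other pairs $q_{\xi,\eta}(0)\le Ce^{-f_0}/h_0$. We can therefore fix $f_0$ so large that $E(0)\le1/2$.

\smallskip
\noindent\emph{Step 2: choice of $A$.} We show that, for $A$ large,
\begin{equation}\label{eq:boot}
  E\le1\ \text{ on }[0,T]\qquad\Longrightarrow\qquad E\le\tfrac12\ \text{ on }[0,T].
\end{equation}

\emph{Speed.} By \eqref{eq:g} and \eqref{eq:S}, $|\partial_t\operatorname{Re}g|\le(C_*/A)\dot f\le\dot f/4$ if $A\ge4C_*$. Since $|\operatorname{Re}g|\le f/4$ at time $0$, the same holds on $[0,T]$. Thus $E_1\le1/2$.

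\emph{Flatness.} Fix $t_1\le T$ and $0<h\le\lambda(t_1)$. Then $h\le\lambda$ throughout $[0,t_1]$. Differentiating $\log b_{k,h}=kf-\gamma\log(\lambda/h)$ and using \eqref{eq:f}, we find
\[
  \frac{\dot b_{k,h}}{b_{k,h}}=(k+\gamma)\dot f+\frac{\dot f}{f^2}\log\frac\lambda h
  =A\,\tm(f)\Big((k+\gamma)f+\frac{\log(\lambda/h)}f\Big).
\]
Comparison with \eqref{eq:S} shows that, if $A\ge20C_*/(\mu-\varepsilon)$,
\[
  |\partial_t\Delta_h\partial_\xi^kg|\le\frac{C_*}{A(\mu-\varepsilon)}\,\dot b_{k,h}\le\frac{\dot b_{k,h}}{20}.
\]
Since $|\Delta_h\partial_\xi^kg|\le b_{k,h}/20$ at time $0$, the same holds at time $t_1$. Thus $E_2\le1/2$.

\emph{Separation.} Fix $\xi\ne\eta$. As long as $\lambda\ge|\xi-\eta|$, Lemma~\ref{lem:flat} gives $q_{\xi,\eta}\le1/3$. Once $\lambda\le|\xi-\eta|$, the bound $E_3\le1$ gives $|z(\xi)-z(\eta)|\ge\rho/4$, where $\rho=\lambda|z'(\xi)|$. By \eqref{eq:u}, \eqref{eq:rho} and \eqref{eq:S},
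\[
  \frac{\mathrm d}{\mathrm dt}\log q_{\xi,\eta}\le-\dot f+|S(\xi)|+CL(\rho/4)M(\rho/4)\le(C-A)f\tm(f)\le0
\]
if $A$ is large. So from then on $q_{\xi,\eta}$ does not increase. Since $q_{\xi,\eta}(0)\le1/2$, we obtain $E_3\le1/2$.

This proves \eqref{eq:boot}, with $A$ independent of $J$ and $T$. Since $E$ is continuous and $E(0)\le1/2$, we conclude that $E(t)\le1/2$ for all $t\ge0$.

\smallskip
\noindent\emph{Step 3: the growth bound.} From $E_1\le1/2$ we have $e^{-f/4}\le|z'|\le e^{f/4}$. Combine the identity $z'(\xi_0+\lambda\sigma)=|z'(\xi_0)|Z'(\sigma)$ with \eqref{eq:flat} and $\gamma\ge\mu-\varepsilon$, using the supremum bound on $\partial_\xi^nz$ for increments longer than $\lambda$. This gives
\[
  \|z'\|_{C^{n-1,\mu-\varepsilon}}\le C\lambda^{-n}e^{f/4}.
\]
Next, $E_3\le1/2$ gives $\Gamma(z)\le2\pi\lambda^{-1}e^{f/4}$, and \eqref{eq:u} gives $\|z\|_{L^\infty}\le C(1+t)\le Cf$. Hence, for some constant $P\ge1$,
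\[
  \|z(t)\|_{C^{n,\mu-\varepsilon}}+\Gamma(z(t))\le Ce^{(n+1)f(t)}\le e^{Pf(t)}.
\]
Finally,
\[
  \sH(e^{Pf})=\sH(e^f)+\int_f^{Pf}\frac{\dd s}{s\,\tm(s)}\le\sH(e^{f_0})+At+\frac{\log P}{m(2)}\le C(1+t).
\]
This proves \eqref{eq:bound} for $\Phi_t^J\circ z_0$, with $C$ independent of $J$.

\smallskip
\noindent\emph{Step 4: the limit $J\to\infty$.} By \eqref{eq:conv}, $\Phi_t^J\circ z_0\to\Phi_t\circ z_0$ uniformly. By the Arzel\`a--Ascoli theorem the convergence holds in $C^n(\TT)$, so \eqref{eq:bound} passes to the limit. The bound on $\Gamma$ shows that $\Phi_t\circ z_0$ is injective with nonvanishing derivative. Since $\Phi_t$ is a homeomorphism, the domains $\Phi_t(D_j)$ have disjoint closures and $\Phi_t\circ z_0$ parametrizes their boundaries. These boundaries are therefore embedded curves of class $C^{n,\mu-\varepsilon}$.
\end{proof}

\begin{remark}[Bounded multipliers]
If $m$ is bounded, then \eqref{eq:rho} holds with $\ell\equiv1$, and the term $\log(\lambda/h)/f$ disappears from \eqref{eq:S}. The proof then works with any constant exponent $\gamma\in[\mu/2,\mu)$, and all constants are uniform in $\gamma$. Letting $\gamma\uparrow\mu$ gives \eqref{eq:bound} with $\varepsilon=0$. For $m\equiv1$ this is Chemin's theorem, with the usual double exponential bound.
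\end{remark}

\end{document}
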